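\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\odr}{\operatorname{odr}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Online degree Ramsey numbers of subdivided graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\bf online degree Ramsey number} $\odr(G)$ is the least $D$ such that Builder can force a monochromatic copy of $G$ in the two-color online Ramsey game while keeping all degrees at most $D$. Butterfield, Grauman, Kinnersley, Milans, Stocker and West asked whether it is bounded in terms of the maximum degree $d$ of $G$. We settle this for subdivided graphs: if every cycle of $G$ contains a vertex of degree two, then $\odr(G)\leq 2^{O(d)}$.
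\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple, and the colors are red and blue. The \emph{online Ramsey game} starts with infinitely many isolated vertices. In each round Builder joins two non-adjacent vertices and Painter colors the new edge. In the \emph{$D$-game} Builder may never create a vertex of degree more than $D$. For graphs $G_1$ and $G_2$, let $\odr(G_1,G_2)$ be the least $D$ such that Builder can force a red $G_1$ or a blue $G_2$ in the $D$-game. The number of rounds is not restricted. The {\bf online degree Ramsey number} of $G$ is $\odr(G)=\odr(G,G)$.

This parameter was introduced by Butterfield \textit{et al.}~\cite{BGK}, who asked whether there is a function $f$ such that
\begin{equation}\label{eq:question}
 \odr(G)\leq f(\Delta(G))
\end{equation}
for every graph $G$, where $\Delta(G)$ is the maximum degree; see also the survey~\cite{CFS}. The difficulty is to close many cycles of prescribed lengths at prescribed places, when Builder can return to each vertex only a bounded number of times.

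Following Alon~\cite{A}, call a graph {\bf subdivided} if no two of its vertices of degree at least three are adjacent. Such a graph is obtained from an arbitrary graph by subdividing every edge at least once. So its cycles can be arranged in an arbitrary way, and it can be an expander.

\smallskip

\noindent
\textbf{Our Results.}
We prove~\eqref{eq:question} for all subdivided graphs, and more generally for all graphs in which every cycle contains a vertex of degree two. For graphs that can be built from paths of length four, in a sense defined in Section~\ref{sec:ears}, we obtain a polynomial bound. We also show that~\eqref{eq:question} extends to blow-ups of all these graphs. We do not settle~\eqref{eq:question} for general graphs. Table~\ref{tab:overview} lists the bounds.

\begin{table}[h!]
 \renewcommand{\arraystretch}{1.25}
 \begin{tabular}{lll}
  \toprule
  $G$ & upper bound on $\odr(G)$ & reference\\
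  \midrule
  maximum degree two & $6$ & \cite{BGK}\\
  trees & $2d-1$ & \cite{BGK}\\
  bounded treewidth $w$ & a function of $d$ and $w$ & \cite{HMR}\\
  \midrule
  a vertex of degree two on every cycle & $3^{6d-2}\,d(d+1)^3$ & Theorem~\ref{thm:main}\\
  long-ear graphs & $3d(d+5)^3$ & Theorem~\ref{thm:ears}\\
  $t$-fold blow-ups of these two classes & a function of $d$ and $t$ & Proposition~\ref{prop:blowup}\\
  \bottomrule
 \end{tabular}
 \vspace{0.5em}
 \caption{Bounds for graphs $G$ of maximum degree at most $d$.}
 \label{tab:overview}
\end{table}

\noindent
\textbf{Related Work.}
The online Ramsey game is due to Beck~\cite{Be} and to Kurek and Ruci\'nski~\cite{KR}. Grytczuk, Ha{\l}uszczak and Kierstead~\cite{GHK} began the study of the game in which Builder's graph must stay in a given class. The analogue of~\eqref{eq:question} holds for the chromatic number~\cite{GHK,KK} and for degeneracy, where Chen, Lin and Song~\cite{CLS} recently found the optimal bound.

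If Builder has to present the whole graph at once, one gets the degree Ramsey number, which is an upper bound on $\odr(G)$. It goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} and was studied systematically by Kinnersley, Milans and West~\cite{KMW}. Horn, Milans and R\"odl~\cite{HMR} bounded it for closed blow-ups of trees, and hence for graphs of bounded degree and bounded treewidth. Closest to our result is a theorem of Dragani\'c, Krivelevich and Nenadov~\cite{DKN}. They find monochromatic subdivisions in expanders of bounded degree, provided that every edge is replaced by a path whose length is at least logarithmic in the order of the subdivision. See also the recent paper of Collado and Mubayi~\cite{CM} on forcing monochromatic subdivisions offline. In our theorem the paths may have any prescribed lengths of at least two.

We use two ideas from earlier work. The first is that Painter may be assumed to play consistently~\cite{BGK}. The second is to transmit a color from one edge to a distant edge through a chain of gadgets, as is done by the signal senders of~\cite{BEL}. In our setting Builder draws the edges of such a chain only once, after Painter has deviated. This is what keeps the degrees bounded.

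\smallskip

\noindent
\textbf{Organization of the Paper.}
\begin{itemize}
 \item In Section~\ref{sec:painter} we encode a winning strategy of Painter as a family of colored graphs. We show that it suffices for Builder to find two large sets between which Painter can use only one color.
 \item In Section~\ref{sec:trees} we obtain two such sets from a red and a blue tree of constraints on Painter.
 \item In Section~\ref{sec:main} we construct these trees when Painter avoids a subdivided graph, and prove the main theorem.
 \item In Section~\ref{sec:ears} we treat long-ear graphs and blow-ups.
\end{itemize}

Throughout, $\kappa$ denotes a color and $\bar\kappa$ the other color, and $d\geq 2$ is an integer.

\section{Painter's Families and Uniform Pairs}\label{sec:painter}

A \emph{position} is a finite graph with red and blue edges. Copies and containment of positions always respect colors. We write $X+Y$ for a disjoint union and $mX$ for $m$ disjoint copies of $X$.

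\begin{definition}
 A \emph{$D$-family} is a family $\F$ of positions of maximum degree at most $D$, closed under isomorphism, such that
 \begin{enumerate}[label=(F\arabic*)]
  \item $\F$ contains $K_1$ and is closed under disjoint unions, and
  \item if $X\in\F$ and $u,v$ are distinct non-adjacent vertices of $X$ of degree less than $D$, then adding $uv$ to $X$ in a suitable color gives a member of $\F$.\label{F:move}
 \end{enumerate}
 We say that $\F$ \emph{avoids} $G$ if no member of $\F$ contains a monochromatic copy of $G$.
\end{definition}

To \emph{draw} an edge in a member of $\F$ means to add it in a color given by~\ref{F:move}. The next lemma is a form of the reduction to a consistent Painter from~\cite{BGK}. We include a proof.

\begin{lemma}\label{lem:family}
 If $\odr(G_1,G_2)>D$, then there is a $D$-family none of whose members contains a red $G_1$ or a blue $G_2$.
\end{lemma}
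\begin{proof}
 Call a position of maximum degree at most $D$ \emph{safe} if Builder has no winning strategy in the $D$-game started from it. A safe position contains no red $G_1$ and no blue $G_2$, every union of its components is safe, and Painter can answer every move so that the position stays safe. By assumption, edgeless positions are safe.

 Choose a maximal set $\mathcal C$ of isomorphism types of connected positions such that $K_1\in\mathcal C$ and all finite disjoint unions of members of $\mathcal C$, with repetitions allowed, are safe. Let $\F$ consist of these unions. Only~\ref{F:move} has to be checked.

 Given $X$, $u$ and $v$, let $Y_\kappa$ be the component containing $uv$ after this edge is added in color $\kappa$. If $Y_\kappa\in\mathcal C$ for some $\kappa$, we are done. Otherwise, by maximality, there are $W\in\F$ and $m$ such that $W+mY_\kappa$ is unsafe for both colors $\kappa$. Start from the safe position $W+2mX$. Let Builder play $uv$ in each copy of $X$, and let Painter keep the position safe. She uses some color $\kappa$ at least $m$ times. Then $W+mY_\kappa$ is a union of components of a safe position, a contradiction.
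\end{proof}

\begin{definition}
 Let $\F$ be a $D$-family and let $c,N$ be positive integers. A \emph{uniform $(c,N)$-pair} of color $\kappa$ consists of a position $X\in\F$ and disjoint sets $L_1,L_2\subseteq V(X)$ of size $N$ such that
 \begin{enumerate}[label=(U\arabic*)]
  \item $L_1\cup L_2$ is independent and its vertices have degree at most $D-c$, and\label{U:ind}
  \item whenever $Y\in\F$ arises from $X$ by adding edges inside $L_1\cup L_2$, at most $c$ at each vertex, all edges of $Y$ between $L_1$ and $L_2$ have color $\kappa$.\label{U:col}
 \end{enumerate}
\end{definition}

A large uniform pair immediately gives a monochromatic copy of any bipartite graph of maximum degree at most $c$. For $3$-colorable graphs we add one color class at a time.

\begin{lemma}\label{lem:reduction}
 Let $G$ be a $3$-colorable graph with $\Delta(G)\leq d$ and let $K$ be a positive integer. Suppose that for all $c,N\geq 1$ every $Kc$-family that avoids $G$ has a uniform $(c,N)$-pair. Then $\odr(G)\leq 3K^3d$.
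\end{lemma}
\begin{proof}
 Partition $V(G)$ into independent sets $V_1,V_2,V_3$ and let $G_p=G[V_1\cup\dots\cup V_p]$. Put $D_2=D_3=0$ and $D_s=K(D_{s-1}+d)$ for $s\geq 4$. We show by induction on $p+q$ that $\odr(G_p,G_q)\leq D_{p+q}$. This suffices, because $D_6=(K^3+K^2+K)d$.

 The statement is trivial if $p=1$ or $q=1$. So let $p,q\geq 2$, $s=p+q$ and $c=D_{s-1}+d$. Fix winning strategies of Builder in the $D_{s-1}$-game for $(G_{p-1},G_q)$ and for $(G_p,G_{q-1})$. Painter has two replies to each move, so by K\"onig's lemma both strategies use a bounded number of vertices. Let $N\geq |V(G)|$ be such a bound.

 Suppose that $\odr(G_p,G_q)>D_s=Kc$. By Lemma~\ref{lem:family} there is a $Kc$-family with no red $G_p$ and no blue $G_q$. It avoids $G$, so it has a uniform $(c,N)$-pair $L_1,L_2$. By symmetry we may assume that the pair is red. Run the strategy for $(G_{p-1},G_q)$ on $L_1$, drawing the edges it asks for. No blue $G_q$ can appear, so we get a red $G_{p-1}$ in $L_1$. Now place $V_p$ in $L_2$ and draw the remaining edges of $G_p$. Every vertex has received at most $D_{s-1}+d=c$ edges. By~\ref{U:col} we have a red $G_p$, a contradiction.
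\end{proof}

If there is no uniform pair, then Builder can join two positions by an edge of any color he likes. To state this we need some notation. A \emph{rooted position} is a pair $(X,r)$ with $X\in\F$ and $r\in V(X)$. An \emph{$e$-copy of $(X,r)$ at a vertex $v$} of a position $Y$ is a copy of $X$ in $Y$ such that
\begin{itemize}
 \item $v$ is the image of $r$ and $\deg_Y(v)\leq\deg_X(r)+e$, and
 \item every other vertex of the copy has the same degree in $Y$ as in $X$.
\end{itemize}
Thus only the root has received new edges, and at most $e$ of them.

\begin{lemma}\label{lem:join}
 Let $\F$ be a $D$-family with no uniform $(c,N)$-pair, and let $(X_1,r_1)$ and $(X_2,r_2)$ be rooted positions whose roots have degree at most $D-c$. For each color $\kappa$, some member of $\F$ contains disjoint $c$-copies of $(X_1,r_1)$ and $(X_2,r_2)$ whose roots are joined by an edge of color $\kappa$.
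\end{lemma}
\begin{proof}
 In $NX_1+NX_2$, let $L_i$ be the set of the copies of $r_i$. These sets satisfy~\ref{U:ind}. Hence they violate~\ref{U:col} for the color $\bar\kappa$, which gives the required position.
\end{proof}

\section{Trees of Constraints}\label{sec:trees}

In this section $\F$ is a $D$-family and $a\leq D$ and $c$ are positive integers. Painter's strategy may oblige her never to give a pair of vertices a new common neighbor in color $\kappa$. We consider positions in which pairs of this kind form a tree.

\begin{definition}
 A \emph{$\kappa$-tree} with parameters $(a,c)$ is a pair $(X,T)$, where $X\in\F$ and $T$ is a tree with $V(T)\subseteq V(X)$, such that the following holds.
 \begin{enumerate}[label=(T\arabic*)]
  \item Every $t\in V(T)$ has $\deg_X(t)\leq a-2c$.\label{T:deg}
  \item Let $Y\in\F$ contain $X$, with $\deg_Y(v)=\deg_X(v)$ for $v\in V(X)\setminus V(T)$ and $\deg_Y(t)\leq\deg_X(t)+2c$ for $t\in V(T)$. Then no vertex $w\in V(Y)\setminus V(X)$ with $\deg_Y(w)\leq a$ is joined in color $\kappa$ to both ends of an edge of $T$.\label{T:gate}
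 \end{enumerate}
\end{definition}

The edges of $T$ only record constraints. They need not be edges of $X$.

\begin{lemma}[Zigzag Lemma]\label{lem:zigzag}
 Suppose that for both colors $\kappa$ and for every tree $T$ of maximum degree at most three there is a $\kappa$-tree $(X,T)$ with parameters $(a,c)$. Then $\F$ has a uniform $(c,N)$-pair for every $N$.
\end{lemma}
\begin{proof}
 Choose $k$ with $2^k\geq N(D+1)$. Take a red tree $(X_1,T_1)$ and a blue tree $(X_2,T_2)$, where $T_1$ and $T_2$ are complete binary trees of height $k$. In $X_1+X_2$ draw the edge between the roots of $T_1$ and $T_2$, and call the resulting position $X$. By symmetry we may assume that this edge is red.

 Since all degrees are at most $D$, there is a set $L_i$ of $N$ leaves of $T_i$ that is independent in $X$. The sets $L_1,L_2$ satisfy~\ref{U:ind}. We claim that they form a red uniform pair.

 Let $Y\in\F$ arise from $X$ as in~\ref{U:col}, and let $xw$ be an edge of $Y$ with $x\in L_1$ and $w\in L_2$. Let $x_0x_1\dots x_k$ be the path in $T_1$ from the root to $x=x_k$, and let $w_0w_1\dots w_k$ be the path in $T_2$ from the root to $w=w_k$. In $Y$, draw the edges
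 $$x_iw_{i-1}\quad(1\leq i\leq k)\qquad\text{and}\qquad x_iw_i\quad(1\leq i\leq k-1).$$
 None of these pairs is an edge of $Y$. Compared with $X_1+X_2$, each leaf receives at most $c+1$ edges in total, each other vertex of the two trees receives at most two, and the remaining vertices receive none. So no degree grows by more than $2c$. By~\ref{T:deg} all vertices of $T_1$ and $T_2$ keep degree at most $a$. In particular the moves are legal, and~\ref{T:gate} applies to both trees in the final position.

 The edge $x_0w_0$ is red. Suppose that $x_{i-1}w_{i-1}$ is red. Since $x_{i-1}x_i\in E(T_1)$, the edge $x_iw_{i-1}$ is blue. Since $w_{i-1}w_i\in E(T_2)$, the edge $x_iw_i$ is then red. By induction $xw=x_kw_k$ is red.
\end{proof}

\section{Subdivided Graphs}\label{sec:main}

We now prove the main result. It applies to subdivided graphs, because each of their cycles contains a vertex of degree two.

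\begin{theorem}\label{thm:main}
 Let $G$ be a graph with $\Delta(G)\leq d$ in which every cycle contains a vertex of degree two. Then
 $$\odr(G)\leq 3^{6d-2}\,d(d+1)^3.$$
\end{theorem}
\begin{proof}
 Let $Z$ be a minimal set of vertices of degree two that meets every cycle of $G$. If $z,z'\in Z$ were adjacent, then every cycle through $z$ would contain $z'$, contradicting minimality. So $Z$ is independent and $F=G-Z$ is a forest. In particular, $G$ is $3$-colorable.

 Each $z\in Z$ shares a neighbor with at most $2d-2$ other members of $Z$. Hence we can split $Z$ greedily into $m=2d-1$ sets $Z_1,\dots,Z_m$ so that the members of each $Z_j$ have pairwise disjoint neighborhoods. For $0\leq j\leq m$ let
 $$H_j=G[V(F)\cup Z_1\cup\dots\cup Z_j].$$

 We apply Lemma~\ref{lem:reduction} with $K=3^m(d+1)$, which gives the stated bound. So let $D=Kc$, and suppose for a contradiction that a $D$-family $\F$ avoids $G$ and has no uniform $(c,N)$-pair. Fix a color $\kappa$. By Lemma~\ref{lem:zigzag} it suffices to find, for every tree $T$ of maximum degree at most three, a $\kappa$-tree $(X,T)$ with parameters $(D,c)$.

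 \smallskip

 \noindent\textit{The step at which Builder fails.}
 Put $e_j=(3^j(d+1)-1)c$. Then
 \begin{equation}\label{eq:e}
  e_0=dc,\qquad e_j=3e_{j-1}+2c,\qquad e_m\leq D.
 \end{equation}
 Consider the following statement.
 \begin{quote}
  $S(j)$: For every choice of rooted positions $(X_v,r_v)$, $v\in V(F)$, whose roots have degree at most $D-e_j$, some member of $\F$ contains a copy of $H_j$ in color $\kappa$ and, at each vertex $v\in V(F)$ of this copy, an $e_j$-copy of $(X_v,r_v)$, these $e_j$-copies being pairwise disjoint.
 \end{quote}

 The statement $S(0)$ is true. Indeed, start with the separate positions $X_v$ and add the edges of $F$ one at a time, keeping one position for each component of the forest built so far. Each new edge joins two different components, and we apply Lemma~\ref{lem:join} to their positions, rooted at the ends of the edge. This raises the degrees of the two ends by at most $c$ and changes no other degree in these two positions. Before each application the two ends have degree at most $D-dc+(d-1)c=D-c$, as required.

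 The statement $S(m)$ is false. Indeed, with $X_v=K_1$ for all $v$ it would give a monochromatic $G$.

 So we can fix $j\geq 1$ such that $S(j-1)$ is true and $S(j)$ is false. We also fix rooted positions $(X_v,r_v)$ for which $S(j)$ fails, and write $\rho_v=\deg_{X_v}(r_v)$. Then
 \begin{equation}\label{eq:rho}
  \rho_v+e_j\leq D\qquad\text{for all } v\in V(F).
 \end{equation}

 \smallskip

 \noindent\textit{Pieces.}
 Let $z\in Z_j$ have neighbors $x$ and $y$. A \emph{$z$-shape} is a tree $T$ of maximum degree at most three with a labeling $\lambda\colon V(T)\to\{x,y\}$ in which adjacent vertices get different labels. A \emph{$z$-piece} of shape $T$ is a position $X\in\F$ with $V(T)\subseteq V(X)$ and the following two properties.
 \begin{enumerate}[label=(P\arabic*)]
  \item At each $t\in V(T)$ the position $X$ contains an $(e_{j-1}\deg_T(t))$-copy of $(X_{\lambda(t)},r_{\lambda(t)})$ that contains no other vertex of $T$.\label{P:copy}
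  \item Let $Y\in\F$ contain $X$, with $\deg_Y(v)=\deg_X(v)$ for $v\in V(X)\setminus V(T)$ and $\deg_Y(t)\leq\rho_{\lambda(t)}+e_j$ for $t\in V(T)$. Then no vertex of $V(Y)\setminus V(X)$ is joined in color $\kappa$ to both ends of an edge of $T$.\label{P:gate}
 \end{enumerate}
 By~\ref{P:copy}, \eqref{eq:e} and~\eqref{eq:rho}, every $t\in V(T)$ satisfies
 $$\deg_X(t)+2c\leq\rho_{\lambda(t)}+3e_{j-1}+2c=\rho_{\lambda(t)}+e_j\leq D.$$
 Together with~\ref{P:gate}, this shows that $(X,T)$ is a $\kappa$-tree with parameters $(D,c)$. Since trees are bipartite, the following claim completes the proof.

 \begin{claim*}
  There is a $z\in Z_j$ such that every $z$-shape is the shape of a $z$-piece.
 \end{claim*}

 Suppose not, and choose for each $z\in Z_j$ a smallest $z$-shape $T_z$ for which there is no $z$-piece. Let $x,y$ be the neighbors of $z$. The positions $X_x$ and $X_y$ are $z$-pieces for the two shapes with one vertex, so $T_z$ has an edge $t_xt_y$, with labels $x$ and $y$. Deleting this edge leaves two smaller shapes $T_x\ni t_x$ and $T_y\ni t_y$. Let $X'_x$ and $X'_y$ be $z$-pieces of these shapes.

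 The members of $Z_j$ have disjoint neighborhoods, so this defines one rooted position $(X'_v,t_v)$ for each $v\in N_G(Z_j)$. For all other $v\in V(F)$ put $(X'_v,t_v)=(X_v,r_v)$. In either case the root has degree at most $\rho_v+2e_{j-1}\leq D-e_{j-1}$.

 Call a set $A\subseteq Z_j$ \emph{feasible} if some member of $\F$ contains a copy of $G[V(H_{j-1})\cup A]$ in color $\kappa$ and the following pairwise disjoint copies at its vertices $v\in V(F)$:
 \begin{itemize}
  \item an $e_j$-copy of $(X_v,r_v)$, if $v\in N_G(A)$,
  \item an $e_{j-1}$-copy of $(X'_v,t_v)$, if $v\notin N_G(A)$.
 \end{itemize}
 The empty set is feasible by $S(j-1)$. The set $Z_j$ is not feasible, because $S(j)$ fails for the positions $(X_v,r_v)$. Let $A$ be a maximal feasible set, let $X\in\F$ be a position showing that it is feasible, and take $z\in Z_j\setminus A$.

 The neighbors $x,y$ of $z$ are not in $N_G(A)$. So $X$ contains disjoint $e_{j-1}$-copies of $(X'_x,t_x)$ and $(X'_y,t_y)$, where $t_x$ and $t_y$ represent $x$ and $y$. We identify these copies with $X'_x$ and $X'_y$, so that $V(T_z)=V(T_x)\cup V(T_y)\subseteq V(X)$. We show that $X$ is a $z$-piece of shape $T_z$, contrary to the choice of $T_z$.

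 In passing from $X'_x$ and $X'_y$ to $X$, only $t_x$ and $t_y$ receive new edges, at most $e_{j-1}$ each. Both also gain one neighbor in the tree. Thus~\ref{P:copy} for $X$ follows from~\ref{P:copy} for $X'_x$ and $X'_y$.

 Now let $Y$ be as in~\ref{P:gate} for $X$ and $T_z$. Then $Y$ also satisfies the hypothesis of~\ref{P:gate} for the pieces $X'_x$ and $X'_y$. This gives the conclusion for all edges of $T_x$ and $T_y$.

 It remains to consider the edge $t_xt_y$. Suppose that some $w\in V(Y)\setminus V(X)$ is joined to both $t_x$ and $t_y$ in color $\kappa$. Letting $w$ represent $z$, we get a copy of $G[V(H_{j-1})\cup A\cup\{z\}]$ in color $\kappa$ in $Y$. For $v\in V(F)\setminus\{x,y\}$, the copy at $v$ is disjoint from $V(T_z)$, so its degrees are the same in $Y$ as in $X$. At $x$ we use the copy of $(X_x,r_x)$ at $t_x$ that~\ref{P:copy} provides inside $X'_x$. Its vertices other than $t_x$ lie outside $V(T_z)$, so their degrees are unchanged, and $\deg_Y(t_x)\leq\rho_x+e_j$. Hence it is an $e_j$-copy in $Y$. The same holds at $y$. So $A\cup\{z\}$ is feasible, contradicting the maximality of $A$. This proves~\ref{P:gate}, the claim and the theorem.
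\end{proof}

\section{Long Ears and Blow-Ups}\label{sec:ears}

In Theorem~\ref{thm:main} the vertices that close cycles have no further neighbors. If cycles are closed by somewhat longer paths, then this restriction can be dropped. Call $G$ a \emph{long-ear graph} if it can be built from the graph with no vertices by repeatedly adding
\begin{itemize}
 \item a new vertex with at most one neighbor, or
 \item a path of length four whose ends are distinct old vertices and whose three inner vertices are new.
\end{itemize}

\begin{theorem}\label{thm:ears}
 If $G$ is a long-ear graph with $\Delta(G)\leq d$, then $\odr(G)\leq 3d(d+5)^3$.
\end{theorem}
\begin{proof}
 The graph $G$ is $2$-degenerate and hence $3$-colorable. We apply Lemma~\ref{lem:reduction} with $K=d+5$. Let $D=Kc$, suppose that a $D$-family $\F$ avoids $G$ and has no uniform $(c,N)$-pair, and fix a color $\kappa$. By Lemma~\ref{lem:zigzag} it suffices to find, for every tree $T$ of maximum degree at most three, a $\kappa$-tree $(X,T)$ with parameters $(5c,c)$.

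 Let $H_0\subset H_1\subset\dots\subset H_n=G$ be the graphs in the construction of $G$. Call $i$ \emph{feasible} if some $W\in\F$ contains a copy of $H_i$ in color $\kappa$ with
 $$\deg_W(v)\leq 5c+c\deg_{H_i}(v)\qquad\text{for all } v\in V(H_i).$$
 The index $0$ is feasible and $n$ is not. Let $i$ be the largest feasible index and fix a corresponding $W$. A vertex of $H_i$ that gets a new neighbor in $H_{i+1}$ has degree at most $5c+(d-1)c=D-c$ in $W$. If $H_{i+1}$ arose by adding a single vertex, then $i+1$ would be feasible, as shown by $W+K_1$ or by Lemma~\ref{lem:join} applied to $W$ and $K_1$. So $H_{i+1}$ arises by adding a path of length four. Let $u$ and $u'$ be its ends.

 By induction on $|V(T)|$ we find $X\in\F$ with $V(T)\subseteq V(X)$ such that $\deg_X(t)\leq c\deg_T(t)$ for all $t\in V(T)$ and the following holds.
 \begin{enumerate}[label=$(\ast)$]
  \item Let $Y\in\F$ contain $X$, with $\deg_Y(v)=\deg_X(v)$ for $v\in V(X)\setminus V(T)$ and $\deg_Y(t)\leq 5c$ for $t\in V(T)$. Then no vertex of $V(Y)\setminus V(X)$ of degree at most $5c$ is joined in color $\kappa$ to both ends of an edge of $T$.
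 \end{enumerate}
 Such a pair $(X,T)$ is a $\kappa$-tree with parameters $(5c,c)$.

 If $T$ has one vertex, take $X=K_1$. Otherwise delete an edge $tt'$ of $T$, and let $X_1\ni t$ and $X_2\ni t'$ be positions for the two resulting trees. By two applications of Lemma~\ref{lem:join}, some $X\in\F$ contains disjoint copies of $X_1$, $W$ and $X_2$ such that $tu$ and $u't'$ are edges of color $\kappa$. The degrees of $t,u,u',t'$ have grown by at most $c$, and all other degrees in the three copies are unchanged. So the degree bound holds, and $(\ast)$ holds by induction for all edges of $T$ other than $tt'$. If a vertex $w$ violated $(\ast)$ for $tt'$, then the path $u\,t\,w\,t'\,u'$ would extend the copy of $H_i$ in $W$ and show that $i+1$ is feasible. This completes the induction.
\end{proof}

\begin{corollary}
 Let $G$ be a graph with $\Delta(G)\leq d$ and girth at least five, all of whose subgraphs have average degree less than $9/4$. Then $\odr(G)\leq 3d(d+5)^3$. In particular, this holds for planar graphs of girth at least $18$.
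\end{corollary}
\begin{proof}
 By induction, $G$ is a long-ear graph if every subgraph $H$ of minimum degree at least two contains a path on three vertices that have degree two in $H$. Here the girth condition ensures that such a path extends to a path of length four with distinct ends.

 Suppose that $H$ has no such path. Then its vertices of degree two induce components with at most two vertices, and each component sends two edges to vertices of degree at least three. Give every vertex a charge equal to its degree. Along each of these edges, move charge $1/8$ from the vertex of larger degree to each vertex of the component. A vertex of degree two ends with charge $9/4$, and a vertex of degree $k\geq 3$ keeps at least $3k/4\geq 9/4$. This contradicts the bound on the average degree.

 For the last statement, recall that a planar graph of girth at least $g$ has average degree less than $2g/(g-2)$.
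\end{proof}

The \emph{$t$-fold blow-up} $G^{(t)}$ is obtained from $G$ by replacing every vertex with an independent set of size $t$ and every edge with a complete bipartite graph. A standard shrinking argument transfers our bounds to blow-ups, and so to graphs of arbitrarily large minimum degree.

\begin{proposition}\label{prop:blowup}
 Let $t_0=t$ and $t_{k+1}=4^{t_k}t_k$. If $\odr(G)\leq D$, then $\odr(G^{(t)})\leq D\,t_D$.
\end{proposition}
\begin{proof}
 Builder simulates his strategy for $G$ in the $D$-game. He represents each simulated vertex by a set of real vertices. This set shrinks during the game, and has size $t_{D-i}$ when the simulated vertex has degree $i$.

 To simulate an edge between sets of sizes $t_p\leq t_q$, he plays all edges between them. Put $s=t_{p-1}$ and $s'=t_{q-1}$, and fix $2s$ vertices of the first set. Since $t_q\geq 2^{2s}s'$, some $s'$ vertices of the second set send the same pattern of colors to these $2s$ vertices. This gives a monochromatic $K_{s,s'}$. Builder replaces the two sets by its sides and gives the simulated edge its color.

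 A monochromatic $G$ in the simulation yields a monochromatic $G^{(t)}$, and no real vertex has more than $D\,t_D$ neighbors.
\end{proof}

\section{Concluding Remarks and Open Questions}

We have shown that~\eqref{eq:question} holds as soon as every cycle contains a vertex of degree two. The proof uses that a constraint on two edges in two colors is an implication: if one edge has the forbidden color, then the color of the other is determined. A vertex with three earlier neighbors gives a constraint on three edges, and then the Zigzag Lemma no longer applies. A third color has the same effect.

\begin{prob}
 Does~\eqref{eq:question} hold for bipartite graphs in which all vertices on one side have degree at most three?
\end{prob}

\begin{prob}
 Does~\eqref{eq:question} hold for subdivided graphs when Painter has three colors?
\end{prob}

In the proof of Theorem~\ref{thm:main}, the vertex that closes a cycle comes from the tree of the other color and may have large degree. This prevents us from building further cycles on top of it an unbounded number of times.

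\begin{prob}
 Does~\eqref{eq:question} hold for all $2$-degenerate graphs?
\end{prob}

Finally, the bound in Theorem~\ref{thm:main} is exponential, while the bound in Theorem~\ref{thm:ears} is polynomial.

\begin{prob}
 Is $\odr(G)$ at most polynomial in $\Delta(G)$ for subdivided graphs $G$?
\end{prob}

\end{document}
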